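# Tsallis entropies that count flags

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shannon entropy is the growth rate of the number of flags of finite sets, and the quadratic entropy plays the same role for finite vector spaces. Vigneaux conjectured that other Tsallis entropies arise from other combinatorial quantities with the same multiplicative relations. We determine which orders $\alpha$ occur when these quantities count flags in a partially ordered set: exactly the orders $\alpha\geq 1$. Our main result is that, in the presence of symmetry, nonadditivity requires correlations that do not decay. If each interval has a flag-transitive group, and the mutual information between the two ends of a random flag tends to zero, then the number of atoms grows polynomially, with an integer degree $d$. The poset is then a system of classical particles up to finite fibers, and its only possible entropy is $d$ times that of Shannon. Consequently, when this mutual information has a limit, the possible orders are exactly $\{1\}\cup[2,\infty)$. We realize each of them by a system with ergodic local dynamics. Among lattices, only sets and vector spaces have an entropy.

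## I. Introduction

### A. Counting interpretations of entropy

For a probability vector $p=(p_1,\dots,p_s)$, the Tsallis entropy of order $\alpha>0$ is
$$H_\alpha(p)=\frac{1}{\alpha-1}\Big(1-\sum_i p_i^\alpha\Big),\qquad H_1(p)=-\sum_i p_i\ln p_i .$$
An $n$-element set has about $\exp(nH_1(p))$ flags of subsets with increments $p_1n,\dots,p_sn$. Vigneaux [1] showed that the corresponding number for $\mathbb F_q^n$ is about $q^{n^2H_2(p)/2}$. In both cases a flag can be chosen in stages, and the resulting multiplicative relations explain the chain rule of the entropy. He ended his paper by conjecturing that other combinatorial quantities satisfy these relations and grow like $\exp(f(p)n^\alpha)$, and he observed that $f$ would then be a multiple of $H_\alpha$.

Formal solutions are known. Vigneaux [2] obtained every $\alpha>0$ from generalized factorials built on the real numbers $\exp\{K(n^{\alpha-1}-1)\}$, and Suyari [3] deformed the product and the logarithm. Neither construction supplies objects to be counted. Leal, Sun and Vigneaux [4] counted flags for reflection groups and classical groups, and again found the exponents $1$ and $2$.

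The posets whose flags obey the multiplicative relations are the *binomial posets* of Doubilet, Rota and Stanley [5], [6, Sec. 3.18]. We call them *flag systems*. In such a poset, all intervals of length $n$ have the same number $A(n)$ of atoms, and the number of flags of type $(k_1,\dots,k_s)$ is
$$W(k_1,\dots,k_s)=\frac{B(n)}{B(k_1)\cdots B(k_s)},\qquad B(n):=A(1)\cdots A(n). \tag{1}$$

No characterization of the possible sequences $A$ is known. Ehrenborg and Readdy [7] settled the Eulerian case. Backelin [8] noted that every sequence with $A(1)=1$ and $A(n)\mid A(n+1)$ occurs. His remark already implies bare existence for each $\alpha>1$, although this consequence seems to have gone unnoticed.

Sets and vector spaces have more structure than this. They are *homogeneous*: symmetries act transitively on complete flags. They are *ergodic*: one can pass between any two complete flags by changing one member at a time. They are also lattices. We ask which entropies are compatible with these properties.

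### B. Nonadditivity and long-range correlations

Nonadditive entropies are expected to describe systems with long-range correlations [9]. For flags there is a canonical measure of such correlations. Let $v_0<v_1<\dots<v_n$ be a uniformly random complete flag of an interval of length $n\ge2$. The mutual information between its first and last nontrivial members is
$$I_n:=I(v_1;v_{n-1})=\ln\frac{A(n)}{A(n-1)}. \tag{2}$$
It tends to $0$ for sets and to $\ln q$ for vector spaces over $\mathbb F_q$. So $\lim e^{I_n}$, when it exists, generalizes the parameter $q$.

An entropy of order $\alpha>1$ corresponds to $I_n$ of average size $n^{\alpha-2}$. One might therefore expect the orders $1<\alpha<2$ to describe slowly decaying correlations. Our main result, Theorem 3, excludes this. In short:

*If a flag system is homogeneous and $I_n\to0$, then $A(n)$ lies between two positive multiples of $n^d$, for some integer $d$. An element of rank $m$ carries exactly $dm$ particles, which determine it up to finitely many choices. The only possible entropy is $dH_1$.*

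In particular, for $1<\alpha<2$ and $K>0$, the sequences of [2] are not even asymptotically proportional to the atom numbers of a homogeneous system. Together with the constructions of Section III and the rigidity of lattices proved in Section IV, this gives Table I.

**Table I.** The orders of the entropies that occur in each class.

| Class of flag systems | Orders $\alpha$ |
|---|---|
| All | $[1,\infty)$ |
| Homogeneous | $[1,\infty)$ |
| Homogeneous, $I_n$ has a limit in $[0,\infty]$ | $\{1\}\cup[2,\infty)$ |
| Homogeneous and ergodic, $I_n$ has a limit in $[0,\infty]$ | $\{1\}\cup[2,\infty)$ |
| Homogeneous, $I_n\to0$ | $\{1\}$ |
| Every interval is a lattice | $\{1,2\}$ |

Theorem 3 resembles Gromov's theorem on groups of polynomial growth [10], in that a growth hypothesis forces a classical structure and an integer degree. Its proof first shows that the tuples in a limit of the system fall into finitely many orbits. This is close to the setting of smoothly approximated structures [11], [12], but we use neither their structure theory nor the classification of finite simple groups. The normalized logarithms of the orbit sizes are pseudofinite dimensions in the sense of [13]. The key step is to show that they are the values of a measure. The point masses of that measure are the particles.

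### C. Notation

We write $[x,y]$ for an interval of a poset and $0$ for its least element. The rank $\operatorname{rk}v$ is the length of $[0,v]$. The atoms of $[x,y]$ are its elements that cover $x$, and its coatoms are those covered by $y$. The relation $f\asymp g$ means that $f(n)/g(n)$ lies between two positive constants for large $n$.

## II. Flag systems and their entropies

**Definition 1.** A *flag system* is a poset $P$ with a least element and an infinite chain, whose intervals are finite and graded, and in which the number $B(n)$ of maximal chains of an interval depends only on its length $n$.

A *flag of type* $(k_1,\dots,k_s)$ in $[x,y]$ is a sequence $x=v_0\le v_1\le\dots\le v_s=y$ such that $[v_{i-1},v_i]$ has length $k_i$. Maximal chains are called *complete flags*. A flag of this type has $\prod_iB(k_i)$ complete refinements, which proves (1).

An interval of length $n$ has $A(n)=B(n)/B(n-1)$ atoms, and equally many coatoms. Each coatom lies above $A(n-1)$ atoms. Hence $A$ is nondecreasing and (2) holds. An element at height $m<n$ in the interval lies below a fraction $A(n-m)/A(n)$ of the coatoms.

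**Definition 2.** The system is *homogeneous* if the automorphism group of each interval is transitive on its complete flags. It is *ergodic* if any two complete flags of an interval are joined by a sequence of complete flags in which consecutive terms differ in one member.

In an ergodic system, repeatedly resampling a random interior member among its $A(2)$ possible values leads to the uniform law on complete flags.

**Definition 3.** The system has *entropy $f$ of order* $\alpha>0$ if $f$ is real-valued and not identically zero, and
$$n^{-\alpha}\ln W(k(n))\to f(p)$$
for every probability vector $p$ and every sequence of types $k(n)$, with sum $n$, such that $k(n)/n\to p$.

**Proposition 1.** *If a flag system has entropy $f$ of order $\alpha$, then $\alpha\ge1$ and $f=KH_\alpha$ for some $K>0$. Moreover:*

1. *An entropy of order $\alpha>1$ exists if and only if $\ln B(n)\sim cn^\alpha$ for some $c>0$.*
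2. *If $\alpha=1$, then $\ln B(n)=O(n\ln n)$. If also $A(n)\asymp n^d$, then $K=d$.*

*Proof.* See Appendix A. ∎

## III. Flags of matrices

Section III-A constructs flag systems from triangular matrices, and Section III-B realizes every order $\alpha>1$. The construction is a coset geometry of elementary matrices, of the kind used by Kaufman and Oppenheim [14] to build high-dimensional expanders. Section III-C gives the operational meaning of the entropy.

### A. Definition

For $1\le i<j$, let $R_{ij}$ be a vector space over $\mathbb F_q$ whose finite dimension $h(j-i)$ depends only on $j-i$. Suppose we are given associative bilinear products $R_{ij}\times R_{jk}\to R_{ik}$.

Let $U$ be the group of upper triangular matrices with $1$ on the diagonal and entries $u_{ij}\in R_{ij}$, finitely many of them nonzero. For $0\le k\le l\le\infty$, let $U_{(k,l]}$ be the subgroup whose off-diagonal entries vanish unless $k<i<j\le l$. Set
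$$U_k:=U_{(0,k]}\times U_{(k,\infty]}.$$
The elements of rank $k$ of $P(R)$ are the cosets $uU_k$, labeled by $k$. We put $x\le y$ if $\operatorname{rk}x\le\operatorname{rk}y$ and the two cosets intersect.

**Proposition 2.** *$P(R)$ is a homogeneous flag system, with*
$$A(n)=q^{h(1)+\dots+h(n-1)}. \tag{3}$$
*It is ergodic if $R_{i,j-1}R_{j-1,j}$ spans $R_{ij}$ whenever $j-i\ge2$.*

*Proof.* Let $x_1,\dots,x_t$ be cosets of increasing ranks such that consecutive ones intersect. We claim that they have a common element.

By induction, take $u\in x_1\cap\dots\cap x_{t-1}$ and $u'\in x_{t-1}\cap x_t$. Put $k=\operatorname{rk}x_{t-1}$ and write $u'=ug^+g^-$, with $g^+\in U_{(k,\infty]}$ and $g^-\in U_{(0,k]}$. We have $g^+\in U_m$ for $m\le k$, and $g^-\in U_m$ for $m\ge k$. So $ug^+$ lies in every $x_i$.

It follows that $\le$ is transitive, and that every chain can be refined to include all intermediate ranks. The complete flags of $[uU_k,uU_l]$ are the sequences $(ugU_m)_{k\le m\le l}$ with
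$$g\in U_k\cap U_l=U_{(0,k]}\times U_{(k,l]}\times U_{(l,\infty]}.$$
Since $\bigcap_{k\le m\le l}U_m=U_{(0,k]}\times U_{(l,\infty]}$, these flags correspond bijectively to the elements $g\in U_{(k,l]}$. The group $uU_{(k,l]}u^{-1}$ permutes them transitively. For $l-k=n$, their number is $q^{\sum_{d<n}(n-d)h(d)}$, which gives (3).

If $r\in R_{m,m+1}$, the flags given by $g$ and $g(1+r)$ can differ only at rank $m$. For $r\in R_{i,j-1}$ and $s\in R_{j-1,j}$, we have
$$(1+r)(1+s)(1-r)(1-s)=1+rs .$$
Under the spanning hypothesis, induction on $j-i$ shows that the matrices $1+r$, with $r\in R_{m,m+1}$ and $k<m<l$, generate $U_{(k,l]}$. This is ergodicity. ∎

### B. Realization of the entropies

When $\alpha\ge2$ is an integer, we can take for $R_{ij}$ the homogeneous polynomials of degree $j-i$ in $\alpha-1$ variables. The system is ergodic, and
$$\log_qW(k_1,\dots,k_s)=\binom{n+\alpha-1}{\alpha}-\sum_i\binom{k_i+\alpha-1}{\alpha}.$$

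Replacing the polynomial ring by another algebra generated in degree one cannot give $2<\alpha<3$. Indeed, Bergman's gap theorem says that no algebra has Gelfand–Kirillov dimension strictly between $1$ and $2$ [15, Ch. 2]. We avoid this obstruction by letting the products depend on the position, while keeping the dimensions exactly independent of it.

A word *on* $(i,j)$ is a word whose letters are indexed by $i,\dots,j-1$. A family of sets $D_{ij}$ of such words is *factor-closed* if restriction maps $D_{ij}$ into $D_{kl}$ whenever $i\le k<l\le j$.

**Lemma 1.** *For every $\beta>0$ there is a factor-closed family, over a finite alphabet, such that $|D_{ij}|=h(j-i)$ and $h(d)\sim cd^\beta$ for some $c>0$.*

*Proof.* See Appendix B. ∎

**Theorem 1.** *For every real $\alpha>1$ there is a homogeneous flag system whose entropy is a positive multiple of $H_\alpha$. If $\alpha\ge2$, it can be chosen ergodic and such that $I_n$ has a limit in $(0,\infty]$.*

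*Proof.* By Propositions 1 and 2, an entropy of order $\alpha$ exists whenever $h(1)+\dots+h(n)\sim cn^{\alpha-1}$ with $c>0$. Also $I_n=h(n-1)\ln q$.

For $1<\alpha<2$, take $h(d)=\lfloor d^{\alpha-1}\rfloor-\lfloor(d-1)^{\alpha-1}\rfloor$ and let all products be zero. For $\alpha=2$, take $R_{ij}=\mathbb F_q$ with its multiplication.

For $\alpha>2$, apply Lemma 1 with $\beta=\alpha-2$, and let $R_{ij}$ have basis $D_{ij}$. Define the product of two words to be their concatenation if it belongs to the family, and zero otherwise. This product is associative because the family is factor-closed. Each word of length at least two is the product of a prefix and its last letter, so the system is ergodic. Finally, $h(d)\to\infty$. ∎

### C. Coding

The method of types [16] turns these growth rates into compression rates.

**Proposition 3.** *Let a flag system have entropy $KH_\alpha$. Let $F_n$ be a random flag with $s$ steps in an interval of length $n$, uniformly distributed given its type. Suppose that its type divided by $n$ tends to $p$ in probability. For $0<\epsilon<1$, let $M(n,\epsilon)$ be the least number of codewords that allows $F_n$ to be recovered with error probability at most $\epsilon$. Then*
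$$n^{-\alpha}\ln M(n,\epsilon)\to KH_\alpha(p).$$

*Proof.* There are at most $(n+1)^s$ types. Call a flag typical if its type $k$ has probability at least $(n+1)^{-s-1}$ and satisfies $|k/n-p|\le\eta_n$. If $\eta_n\to0$ slowly enough, $F_n$ is typical with probability tending to $1$.

Uniformly, each typical flag has probability $\exp\{-n^\alpha(KH_\alpha(p)+o(1))\}$. This bounds the number of typical flags from above. It also bounds from below the number of typical flags in any set of probability at least $1-\epsilon$. ∎

## IV. Lattices

The systems of Section III need not have joins and meets. The next theorem shows that every new example must lack them. Lattices with these counting properties were already considered in [5, Sec. 8], and the identification of the modular ones at the end of the proof is classical.

**Theorem 2.** *Suppose that every interval of a flag system is a lattice. Then one of the following holds.*

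1. *$A$ is bounded.*
2. *$\ln A(n)\ge c\big(\frac{1+\sqrt5}{2}\big)^n$ for some $c>0$ and all large $n$.*
3. *Every interval is Boolean.*
4. *For some prime power $q$, every interval of length $n\ge4$ is the lattice of subspaces of $\mathbb F_q^n$.*

*The system has an entropy only in the last two cases.*

*Proof.* Let $c_k$ count the ordered pairs of distinct atoms whose join is the top, in an interval of length $k$. Sorting pairs of atoms by their join gives
$$A(n)(A(n)-1)=\sum_{k=2}^nc_k\,W(k,n-k), \tag{4}$$
and shows, by induction, that $c_n$ depends only on $n$. The same recurrence holds for meets of coatoms. So $c_k$ also counts the ordered pairs of distinct coatoms whose meet is the bottom.

Suppose that $c_k>0$ for some $k\ge3$. For $n\ge k$, equation (4) gives
$$A(n)^2\ge W(k,n-k)\ge A(n)A(n-1)A(n-2)/B(k).$$
Hence $y_n:=\ln(A(n)/B(k))$ satisfies $y_n\ge y_{n-1}+y_{n-2}$. If $A$ is unbounded, then $y_n$ is eventually positive and case 2 holds.

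Suppose instead that $c_k=0$ for all $k\ge3$. Within any interval, two distinct covers of an element have a join that covers both, and dually. So every interval is upper and lower semimodular, hence modular. With $q:=A(2)-1$, equation (4) becomes $A(n)=1+qA(n-1)$.

If $q=0$, we are in case 1. Otherwise $A$ is strictly increasing, so each element is the join of the atoms below it. We use the classical description of finite modular atomistic lattices whose lines all have $q+1$ points [17], [18]. Such a lattice is Boolean if $q=1$. If $q\ge2$ and its length is $n\ge4$, then $q$ is a prime power and the lattice is that of $\mathbb F_q^n$.

In case 1, $A$ is eventually constant, so $W$ is bounded for each fixed $s$. In case 2, Proposition 1 excludes an entropy. ∎

## V. Systems without long-range correlations

We now prove the main theorem. Section V-A shows that orbits stabilize, and that their fibers are either bounded or grow at least linearly. Section V-B represents the growth of orbits by a measure. Section V-C extracts the particles.

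Throughout, $P$ is homogeneous and $I_n\to0$. Equivalently,
$$\delta_n:=1-A(n-1)/A(n)\to0 .$$
Fix a chain $0=x_0<x_1<\cdots$ with $\operatorname{rk}x_n=n$, and replace $P$ by $\bigcup_n[0,x_n]$. This preserves homogeneity and the sequence $A$, and makes $P$ countable.

### A. Orbits and fibers

Let $G_n$ be the group of automorphisms of $P$ that fix $x_m$ for all $m\ge n$. These groups increase with $n$. Let $G$ be their union.

The group $G_n$ is transitive on the complete flags of $[0,x_n]$. To see this, extend two such flags by $x_{n+1},\dots,x_N$. The automorphisms of $[0,x_N]$ that carry the first extension to the second form a finite nonempty set, and restriction maps this set into the corresponding set for $N-1$. König's lemma gives a compatible sequence, which defines an element of $G_n$.

The *shape* of a tuple $t=(v_1,\dots,v_K)$ of elements of $P$ is its sequence of ranks $(r_1,\dots,r_K)$. Write $t\le v$ if all its entries are below $v$. If $t\le x_n$ and $n>\max_lr_l$, the fraction of coatoms of $[0,x_n]$ that are not above $t$ is at most
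$$\varepsilon_n:=\sum_{l=1}^K\big(\delta_n+\delta_{n-1}+\dots+\delta_{n-r_l+1}\big). \tag{5}$$
For each fixed shape, $\varepsilon_n\to0$.

Given a $G$-orbit $T$ of tuples, put $T(v):=\{t\in T:t\le v\}$ and $T_n:=T(x_n)$.

**Lemma 2.** *There are finitely many $G$-orbits of each shape. For each of them, $T_n$ is a single $G_n$-orbit for all large $n$.*

*Proof.* Let $\mathcal O_n$ be the finite set of $G_n$-orbits of tuples of the given shape below $x_n$. If $\varepsilon_n<1$, each such tuple lies below a coatom, which $G_n$ can move to $x_{n-1}$. So the natural map $\mathcal O_{n-1}\to\mathcal O_n$ is surjective for large $n$, and therefore eventually bijective. The direct limit of these maps is the set of $G$-orbits. ∎

Since $G$ is transitive on each rank, the stabilizer of any $v$ of large rank $n$ is transitive on $T(v)$, and $|T(v)|=|T_n|$.

Consider now equivariant surjections of $G$-sets $T\to E\to E'$. Let $E(v)$ and $E'(v)$ be the images of $T(v)$, and write $E_n$ and $E'_n$ when $v=x_n$. For $v$ of large rank $n$, transitivity shows that all fibers of $E(v)\to E'(v)$ have the same size
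$$f(n)=|E_n|/|E'_n|.$$
This integer is nondecreasing in $n$. It is bounded if and only if the fibers of $E\to E'$ are finite.

**Lemma 3.** *Either $f$ is bounded, or $f(n)\ge cn$ for some $c>0$ and all large $n$.*

*Proof.* Fix $r$ such that the conclusion of Lemma 2 holds for $T$ from rank $r$ on. Fix $C\ge2$ such that $\delta_j<1/2$ for $j>C$. We claim that, for all large $n$,
$$f(n-C)=f(n-1)\quad\Longrightarrow\quad f(n-1)=f(n). \tag{6}$$
This suffices. If the hypothesis of (6) holds for one large $n$, then by induction $f$ is eventually constant. Otherwise $f(n-1)\ge f(n-C)+1$ for all large $n$.

Assume the hypothesis of (6). Fix $e\in E'_n$, and call $v\le x_n$ *good* if $e\in E'(v)$. An element of $[0,x_n]$ above a good element is good.

Let $v$ be good, of rank $j\ge r$. Count the pairs $(u,e')$ with $u\le v$, $\operatorname{rk}u=r$ and $e'\in E'(u)$. By transitivity, every $e'\in E'(v)$ occurs equally often. So the number of good elements of rank $r$ below $v$ is
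$$W(r,j-r)\,|E'_r|/|E'_j| .$$
A good coatom therefore lies above a fraction at least
$$\frac{W(r,n-1-r)}{W(r,n-r)}=\frac{A(n-r)}{A(n)}>\frac12$$
of all the good elements of rank $r$. Hence any two good coatoms $c,c'$ have a good common lower bound $u$ of rank $r$.

If $[u,x_n]$ has length greater than $C$, each of $c,c'$ lies above more than half of its atoms. We can then replace $u$ by an atom of $[u,x_n]$ below both. Repeating this, we reach a good $v\le c,c'$ of rank $n-C$.

The fiber over $e$ in $E(v)$ is contained in the fibers over $e$ in $E(c)$ and in $E(c')$. By hypothesis all three have the same size, so they coincide. Thus all good coatoms have the same fiber over $e$.

Finally, since $\varepsilon_n<1$, each point of $E_n$ over $e$ belongs to $E(c)$ for some coatom $c$, and that coatom is good. Hence $f(n)=f(n-1)$. ∎

### B. The measure defined by random coatoms

In this subsection, suppose that $A$ is unbounded. Let $\Omega$ be the set of nonempty subsets of $P$. For a tuple or finite set $t$, put
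$$N(t):=\{Z\in\Omega: Z\text{ contains some entry of }t\}.$$

**Proposition 4.** *There are an infinite set $\mathcal N$ of integers and a $G$-invariant measure $\nu$ on $\Omega$ such that, for every orbit $T$ and every $t\in T$,*
$$\nu(N(t))=\lim_{n\in\mathcal N}\frac{\ln|T_n|}{\ln A(n)}. \tag{7}$$
*Moreover, $\nu(N(v))=\operatorname{rk}v$ for $v\in P$, and $\nu$-almost every $Z$ is upward closed.*

*Proof.* Let $c$ be a uniformly random coatom of $[0,x_j]$, and let $\pi_j$ be the law of the set $\{v\le x_j:v\not\le c\}$. For large $j$, double counting and Lemma 2 give
$$\pi_j(N(t))=1-|T_{j-1}|/|T_j|\le\varepsilon_j .$$
We have $\varepsilon_j\to0$. We also have $\sum_{j\le n}\varepsilon_j=O(\ln A(n))$, because $\delta_j\le I_j$. Since $-\ln(1-y)=y+O(y^2)$ near $0$, it follows that
$$\sum_{j\le n}\pi_j(N(t))=\ln|T_n|+o(\ln A(n)). \tag{8}$$

Set $\nu_n:=(\ln A(n))^{-1}\sum_{j\le n}\pi_j$, and give $\Omega\subset\{0,1\}^P$ the product topology. Its compact open sets form a countable ring. Each is contained in some $N(t)$, so its $\nu_n$-measures are bounded.

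By a diagonal argument, $\nu_n$ converges on this ring along some infinite set $\mathcal N$. The limit is finitely additive, and hence countably additive by compactness. It extends uniquely to a $\sigma$-finite Borel measure $\nu$. Equation (8) gives (7).

An element of $G_m$ preserves $\pi_j$ for every $j\ge m$, so $\nu$ is $G$-invariant. If $u\le v$, then $\pi_j(N(u)\setminus N(v))=0$ for large $j$. So almost every $Z$ is upward closed.

For the orbit of an element of rank $m$, we have $|T_n|=W(m,n-m)\sim A(n)^m/B(m)$. Thus (7) gives $\nu(N(v))=m$. ∎

The total measure available to the atoms below $x_m$ is only $m$. If there are many atoms, their sets must overlap often. But by (7), overlapping pairs are rare. Comparing these two facts bounds the growth.

**Lemma 4.** *The number $\theta:=\liminf_{n\in\mathcal N}\ln n/\ln A(n)$ is positive.*

*Proof.* Let $T$ be an orbit of pairs of atoms, and let $(a,b)\in T$. Put
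$$\omega(T):=\nu(N(a)\cap N(b))=2-\nu(N(a,b)).$$
There are finitely many such orbits, and $\omega=1$ on the diagonal. Let $\omega_0$ be the least positive value of $\omega$.

Let $z_m$ be the average of the indicator functions of $N(a)$ over the atoms $a\le x_m$. Its integral is $1$, and it vanishes almost everywhere outside $N(x_m)$, a set of measure $m$. By the Cauchy–Schwarz inequality,
$$\frac1m\le\int z_m^2\,d\nu=\frac1{A(m)^2}\sum_T\omega(T)\,|T_m| .$$
As $m\to\infty$ in $\mathcal N$, equation (7) gives $|T_m|=A(m)^{2-\omega(T)+o(1)}$. Hence $1/m\le A(m)^{-\omega_0+o(1)}$, and so $\theta\ge\omega_0$. ∎

**Corollary 1.** *For a tuple $t$ and an element $v$, consider the projection from the orbit of $(t,v)$ to the orbit of $t$. If its fibers are finite, then $\nu(N(v)\setminus N(t))=0$. Otherwise $\nu(N(v)\setminus N(t))\ge\theta$.*

*Proof.* By (7), this measure equals $\lim_{n\in\mathcal N}\ln f(n)/\ln A(n)$, where $f$ is the fiber size of the projection. Apply Lemma 3. ∎

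Taking $t=(0)$ and $v$ an atom shows that $\theta\le1$.

### C. Particles

Recall that $P$ has been replaced by $\bigcup_n[0,x_n]$.

**Theorem 3.** *Let $P$ be a homogeneous flag system with $I_n\to0$. There is an integer $d\ge0$ with the following properties.*

1. *$A(n)\asymp n^d$.*
2. *There is an order-preserving map $\Pi$ from $\bigcup_n[0,x_n]$ to the finite subsets of a set, finite-to-one on each rank, such that $|\Pi(v)|=d\cdot\operatorname{rk}v$.*
3. *If $P$ has an entropy, then its order is $1$ and it equals $dH_1$.*

*Proof.* Part 3 follows from part 1 and Proposition 1. If $A$ is bounded, each rank is finite, and we take $d=0$ and $\Pi(v)=\emptyset$. So suppose that $A$ is unbounded.

Call $Z\in\Omega$ a *particle* if $\nu(\{Z\})\ge\theta$, and let $\Pi(v)$ be the set of particles that contain $v$. By Proposition 4, the map $\Pi$ is equivariant and order-preserving, and
$$|\Pi(v)|\le\operatorname{rk}v/\theta . \tag{9}$$

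*Step 1: $\Pi$ is finite-to-one on each rank.* Suppose that infinitely many $v$ of the same rank as $w$ satisfy $\Pi(v)=\Pi(w)$. By Lemma 2, infinitely many of the pairs $(w,v)$ lie in one orbit. Fix one of these pairs. Corollary 1 gives $\nu(N(v)\setminus N(w))\ge\theta$.

Enumerate $P$ as $u_1,u_2,\dots$, and start with $S_0:=\{w\}$. Set $S_i:=S_{i-1}\cup\{u_i\}$ if
$$\nu\big(N(v)\setminus N(S_{i-1}\cup\{u_i\})\big)>0,$$
and $S_i:=S_{i-1}$ otherwise. The sets $N(v)\setminus N(S_i)$ decrease and have finite positive measure. By Corollary 1, each has measure at least $\theta$, and so does their intersection $M$.

Let $S=\bigcup_iS_i$. Every $Z\in M$ is disjoint from $S$. If $u_i\notin S$, then almost every $Z\in M$ contains $u_i$, by the rule defining $S_i$. Since $P$ is countable, almost every $Z\in M$ equals $P\setminus S$. Therefore $P\setminus S$ is a particle that contains $v$ but not $w$. This contradicts $\Pi(v)=\Pi(w)$.

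*Step 2: counting.* Fix $v$ of rank $m$, and write $\Pi(v)=\{Z_1,\dots,Z_s\}$. Choose a tuple $t$, with first entry $v$, on which the sets $Z_i$ have distinct traces. An element of $G$ that fixes $t$ permutes the $Z_i$ and preserves their traces, so it fixes each of them. The orbit $T$ of $t$ therefore maps equivariantly onto each of the following:

- the orbit $F$ of $(Z_1,\dots,Z_s,v)$;
- the orbit $E^i$ of $(Z_1,\dots,Z_i)$, for $0\le i\le s$;
- the orbit of $v$.

The projection of $F$ to the orbit of $v$ has fibers of size at most $s!$. Its projection to $E^s$ has finite fibers by Step 1. Hence
$$W(m,n-m)\asymp|F_n|\asymp|E^s_n| .$$

Every entry of a tuple in $E^i_n$ lies in $\Pi(x_n)$. By (9), the fibers of $E^i_n\to E^{i-1}_n$ have at most $n/\theta$ elements. By Lemma 3, their size is either $\asymp1$ or $\asymp n$. Since $E^0$ is a point,
$$A(n)^m\asymp W(m,n-m)\asymp n^{d_m}$$
for an integer $d_m\le s$.

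The case $m=1$ proves part 1, with $d=d_1\geq1$. It follows that $\theta=1/d$ and that $d_m=dm$ for every $m$. Now (9) gives $dm\le s\le dm$, which proves part 2. ∎

**Corollary 2.** *The sets of orders are those in Table I.*

*Proof.* The finite subsets of $\mathbb N$ form a homogeneous ergodic lattice with entropy $H_1$ and $I_n\to0$. The first two rows then follow from Proposition 1 and Theorem 1. The last two follow from Theorems 3 and 2.

For the middle rows, suppose that $I_n$ has a limit. If the limit is zero, Theorem 3 gives $\alpha=1$. Otherwise $\ln B(n)\ge cn^2$ for some $c>0$ and large $n$, and Proposition 1 gives $\alpha\ge2$. Theorem 1 realizes all these orders. ∎

## VI. Further remarks

Every degree $d\ge1$ occurs in Theorem 3. Take the $d$-tuples of finite subsets of $\mathbb N$ of equal cardinality, ordered componentwise. Then $A(n)=n^d$.

The systems of order $1<\alpha<2$ in Theorem 1 escape Theorem 3 because $I_n$ keeps switching between $0$ and $\ln q$. They are not ergodic. Indeed, suppose that $A(n)=A(n-1)$. In an interval of length $n+1$, two coatoms that cover a common element then lie above the same atoms. Ergodicity forces this for all coatoms, so $A(n+1)=A(n)$, and $A$ is constant from then on. The same argument applies to every system with $A(n)\mid A(n+1)$ and order in $(1,2)$.

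Three questions remain open here.

1. Can homogeneity be dropped from part 1 of Theorem 3?
2. Can an ergodic system have order in $(1,2)$? By Corollary 2, it would have to be inhomogeneous or have a sequence $I_n$ with no limit.
3. Under the hypotheses of Theorem 3 with $d\ge1$, does the limit in Definition 3 always exist? Part 1 only gives $\ln W(k)=n\,(dH_1(k/n)+O(1))$, uniformly in the type and in its number of steps.

## Appendix A. Proof of Proposition 1

Put $L(n):=\ln B(n)$ and $\ell(n):=L(n)/n$. The sequence $\ell$ is nondecreasing, being the sequence of averages of $\ln A$. With $\kappa:=f(\frac12,\frac12)$, Definition 3 gives
$$L(n)-L(\lfloor n/2\rfloor)-L(\lceil n/2\rceil)=\kappa n^\alpha+o(n^\alpha). \tag{10}$$

*Case $\alpha>1$.* Let $c:=\kappa/(1-2^{1-\alpha})$ and $R(n):=L(n)-cn^\alpha$. Then
$$R(n)=R(\lfloor n/2\rfloor)+R(\lceil n/2\rceil)+o(n^\alpha).$$
Since $2^{1-\alpha}<1$, induction shows that $|R(n)|/n^\alpha$ is bounded. Its upper limit $\rho$ satisfies $\rho\le2^{1-\alpha}\rho$, so $\rho=0$.

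Thus $L(n)=cn^\alpha+o(n^\alpha)$. By (1), this estimate implies the convergence in Definition 3, with limit $c(1-\sum_ip_i^\alpha)$. The limit is nonzero exactly when $c>0$. This proves assertion 1 in both directions.

*Case $\alpha<1$.* By (10), $\ell(2n)-\ell(n)=O(n^{\alpha-1})$. Summing along powers of two shows that $\ell$ is bounded. So the nondecreasing integer sequence $A$ is eventually constant. Then $W$ is bounded for each fixed $s$, and $f=0$, which is excluded.

*Case $\alpha=1$.* The same summation gives $\ell(n)=O(\ln n)$. We now follow Shannon's characterization argument [19]. The function
$$\phi(m):=f(1/m,\dots,1/m)=\lim_n\big(\ell(mn)-\ell(n)\big)$$
is nondecreasing and satisfies $\phi(mm')=\phi(m)+\phi(m')$. Hence $\phi(m)=K\ln m$. For $p_i=m_i/m$ with positive integers $m_i$,
$$f(p)=\lim_n\sum_ip_i\big(\ell(mn)-\ell(m_in)\big)=\sum_ip_i\big(\phi(m)-\phi(m_i)\big)=KH_1(p).$$

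The function $f$ is continuous. Indeed, if $p^{(j)}\to p$, choose types $k^{(j)}$, with increasing sums $n_j$, such that $k^{(j)}/n_j$ is within $1/j$ of $p^{(j)}$ and $n_j^{-1}\ln W(k^{(j)})$ is within $1/j$ of $f(p^{(j)})$. Definition 3 then gives $f(p^{(j)})\to f(p)$. So $f=KH_1$ everywhere, and $K>0$.

If $A(n)\asymp n^d$, then $\ell(n)=d\ln n+O(1)$. So $\phi(m)=d\ln m+O(1)$ uniformly in $m$, which forces $K=d$. ∎

## Appendix B. Proof of Lemma 1

We first build a factor-closed family $V_{ij}$ of the right order of magnitude, and then equalize its cardinalities.

Suppose that $0<\beta\le1$. Let $g(d)$ be the least power of two that is at least $d^{1-\beta}$. For $d=j-i\geq1$, let $V_{ij}$ consist of the zero word and the binary words with a single $1$, placed at a position divisible by $g(d)$. This family is factor-closed, because $g(d')$ divides $g(d)$ when $d'\le d$.

We have $d/g(d)\le|V_{ij}|\le d/g(d)+2$, and so
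$$d^\beta/2\le|V_{ij}|\le3d^\beta .$$
For $\beta>1$, take $k=\lceil\beta\rceil$ copies of the family with exponent $\beta/k$, and form their product over the alphabet $\{0,1\}^k$.

In either case, let $V_{ii}$ consist of the empty word. There is a constant $M$ such that, with $d=j-i$,
$$|V_{ij}|\le Md^\beta\quad(d\ge1),\qquad |V_{i+1,j-1}|\ge d^\beta/M\quad(d\ge2).$$

Choose an integer $t$ with $t^2/M\ge(1+2t)M+1$, and add $t$ new letters to the alphabet. Let $D_{i,i+1}$ be the whole enlarged alphabet. For $d\ge2$, put $h(d):=\lceil(1+2t)Md^\beta\rceil$.

Include in $D_{ij}$ all the following words, where $\lambda$ is any new letter:

- the words of $V_{ij}$;
- the words $\lambda v$ with $v\in V_{i+1,j}$;
- the words $v\lambda$ with $v\in V_{i,j-1}$.

These number at most $h(d)$. There are also at least $t^2d^\beta/M\ge h(d)$ words $\lambda v\lambda'$, with $\lambda,\lambda'$ new and $v\in V_{i+1,j-1}$. Add just enough of them to make $|D_{ij}|=h(d)$.

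Any proper factor of an included word, if it has length at least two, is of one of the three kinds listed. All single letters are included. Hence the family is factor-closed. ∎
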